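# A short proof that positroids are intersections of cyclically shifted Schubert matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oh proved Postnikov's conjecture that positroids are exactly the intersections of cyclically shifted Schubert matroids indexed by Grassmann necklaces. We prove both directions using only spans and determinants. The main step is a pigeonhole argument inside one hyperplane. No earlier result on positroids, planar networks or matroid polytopes is used.

## 1. The theorem and earlier proofs

Let $[n]=\{1,\dots,n\}$, and let $A$ be a real $k\times n$ matrix of rank $k$. For a $k$-subset $B\subseteq[n]$, let $\Delta_B(A)$ be the minor on the columns $B$, taken in increasing order. Call $B$ a *basis* if $\Delta_B(A)\ne0$, and let $\mathcal M(A)$ be the set of bases. Call $A$ *nonnegative* if every $\Delta_B(A)$ is at least $0$. A *positroid* is a family $\mathcal M(A)$ with $A$ nonnegative.

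For $a\in[n]$, let $<_a$ be the order
$$a<_a a+1<_a\dots<_a n<_a1<_a\dots<_a a-1.$$
For $I=\{i_1<_a\dots<_a i_k\}$ and $B=\{b_1<_a\dots<_a b_k\}$, write $I\le_a B$ if $i_t\le_a b_t$ for all $t$. The *cyclically shifted Schubert matroid* $SM^a_I$ is the set of $k$-subsets $B$ with $I\le_aB$.

A *Grassmann necklace* is a sequence $\mathcal I=(I_1,\dots,I_n)$ of $k$-subsets of $[n]$ such that
$$I_a\setminus\{a\}\subseteq I_{a+1}\qquad\text{for all }a,$$
with indices taken modulo $n$. Since the sets have equal size, this is equivalent to the usual definition [P, Definition 16.1].

**Theorem** (Oh [O]). *A family $\mathcal M$ of $k$-subsets of $[n]$ is a positroid if and only if*
$$\mathcal M=\bigcap_{a=1}^n SM^a_{I_a}$$
*for some Grassmann necklace $(I_1,\dots,I_n)$. In that case $I_a$ is the $\le_a$-least member of $\mathcal M$, so the necklace is unique.*

### Earlier proofs

Oh's proof rests on Postnikov's parametrization of the cells of the totally nonnegative Grassmannian by Le-diagrams, and on his bijection between cells and necklaces [P]. It inducts on the number of empty boxes in a Le-diagram, rerouting families of vertex-disjoint paths.

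Lam gave a second proof [L, Theorem 8.4]. It builds on the classification of cells through planar bipartite networks, on degenerations of those cells, and on the Bruhat order on bounded affine permutations.

The closest argument to ours is in Ardila, Rincón and Williams's proof that positively oriented matroids are realizable [ARW, Theorem 5.1]. They reduce to connected matroids and apply the description of the facets of a matroid polytope by connected restrictions and contractions. A sign computation then shows that the facets come from cyclic intervals. Their paper uses Oh's theorem as an input, but this part of it can also be read as a route to Proposition 1 below.

The characterization of positroids by alcoved polytopes in [LP, Theorem 2.1] is deduced from Oh's theorem.

### What is new

The contribution is the proof, which has two parts.

**Proposition 1** is the substance of Postnikov's conjecture. We put a dependent $k$-set inside an arbitrary hyperplane spanned by columns. The columns in that hyperplane form cyclic intervals whose ranks add up to $k-1$, so one interval contains more elements of the set than its rank allows. To my knowledge, this way of proving the theorem is new. It needs no classification of cells, polytope theory, connectivity reduction or induction. The sign computation inside it is a form of da Silva's observation that a circuit and a disjoint cocircuit of a positively oriented matroid do not cross ([dS]; see [ARW, Section 5]).

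**Proposition 2** says that every necklace comes from a nonnegative matrix. This is due to Postnikov [P, Theorem 17.1], and Oh's proof takes it as known. We prove it so that the paper is self-contained. The column operation we use is the familiar "bridge" of [ABC+] and [L, Section 7], applied here directly to necklaces. We only construct one matrix for each necklace. The harder fact that every point of the totally nonnegative Grassmannian comes from a network, which underlies both [O] and [L], is never needed.

## 2. Two facts from linear algebra

Let $A$ have rank $k$ and columns $v_1,\dots,v_n$. Put $r(X)=\dim\operatorname{span}\{v_j:j\in X\}$. We write $X+j$ for $X\cup\{j\}$ and $X-j$ for $X\setminus\{j\}$. A *cyclic interval* is an initial segment of one of the orders $<_a$.

**Sign rule.** Let $X$ be a $k$-set with $s\in X$ and $j\notin X$. In the submatrix on the columns $X$, overwrite $v_s$ by $v_j$. Sorting the columns shows that the resulting determinant is $(-1)^m\Delta_{X-s+j}(A)$, where $m$ is the number of elements of $X$ strictly between $s$ and $j$ in the usual order.

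**The necklace of a matrix.** Define the greedy bases
$$G_a(A)=\{\,j: v_j\notin\operatorname{span}\{v_i:i<_aj\}\,\}.$$
For every initial segment $T$ of $<_a$, the columns in $G_a(A)\cap T$ are independent and span the columns in $T$. Hence $|G_a(A)\cap T|=r(T)$, and $G_a(A)$ is a basis.

When we pass from $<_a$ to $<_{a+1}$, an element $j\neq a$ gains no predecessors. So $G_a(A)-a\subseteq G_{a+1}(A)$, and $\mathcal G(A)=(G_1(A),\dots,G_n(A))$ is a Grassmann necklace.

The relation $I\le_aB$ says exactly that $|B\cap T|\le|I\cap T|$ for every initial segment $T$ of $<_a$. Therefore, for every $k$-set $B$,
$$B\in\bigcap_{a=1}^n SM^a_{G_a(A)}\iff |B\cap T|\le r(T)\ \text{ for every cyclic interval }T.\tag{1}$$

## 3. Cyclic intervals detect the bases

**Proposition 1.** *Let $A$ be nonnegative. A $k$-set $B$ is a basis if and only if $|B\cap T|\le r(T)$ for every cyclic interval $T$.*

*Proof.* A basis satisfies the inequalities because its columns are independent.

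Suppose $B$ is not a basis. Since $A$ has rank $k$, we can extend a maximal independent subset of $B$ to an independent set $S$ of size $k-1$. Let
$$H=\{\,j:v_j\in\operatorname{span}\{v_s:s\in S\}\,\}.$$
Then $B\cup S\subseteq H\ne[n]$. Place $[n]$ on a circle and partition $H$ into its maximal cyclic intervals $T_1,\dots,T_\ell$.

*Claim: if $j\in T_i$, then $v_j$ is in the span of the columns in $S\cap T_i$.*

We may assume $j\notin S$. Write $v_j=\sum_{s\in S}c_sv_s$, and fix $s\in S\setminus T_i$. For any $x\notin H$, overwrite $v_s$ by $v_j$ in the submatrix on the columns $S+x$. Multilinearity and the sign rule give
$$c_s\,\Delta_{S+x}(A)=(-1)^{m(x)}\,\Delta_{S+x-s+j}(A),$$
where $m(x)$ counts the elements of $S+x$ strictly between $s$ and $j$. Since $x\notin H$, the minor on the left is positive. The minor on the right is nonnegative, so $(-1)^{m(x)}c_s\ge0$.

Now $s$ and $j$ lie in different maximal intervals of $H$, so each of the two arcs joining them contains an element outside $H$. We can therefore choose $x$ between $s$ and $j$, and we can also choose $x$ not between them. The two values of $m(x)$ differ by $1$. Hence $c_s=0$, which proves the claim.

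By the claim,
$$\sum_i r(T_i)=\sum_i|S\cap T_i|=k-1<k=\sum_i|B\cap T_i|.$$
So $|B\cap T_i|>r(T_i)$ for some $i$. ∎

## 4. Every necklace occurs

**Proposition 2.** *Every Grassmann necklace $\mathcal I$ equals $\mathcal G(A)$ for some nonnegative matrix $A$ with integer entries.*

*Proof.* As we go around the cycle $I_1,I_2,\dots,I_n,I_{n+1}=I_1$, an element $j$ can leave only at the step from $I_j$ to $I_{j+1}$. Call $j$ *active* if it does leave, that is, if $j\in I_j\setminus I_{j+1}$. If $j$ is inactive, then $I_j=I_{j+1}$, and $j$ lies in all of the sets $I_a$ or in none.

We use downward induction on the sum of the elements of $I_1$, which is at most $kn$. If no element is active, all the $I_a$ are equal. In that case take the identity matrix in the columns $I_1$ and zero columns elsewhere.

Otherwise, let $e$ and $f$ be the smallest and largest active elements. Then $e\in I_e=I_1$ and $f\notin I_{f+1}=I_1$. So there are active elements $p<q$ with
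$$p\in I_1,\qquad q\notin I_1,$$
and with no active element in the gap $D=\{p+1,\dots,q-1\}$, which may be empty. The sets $I_{p+1},\dots,I_q$ all equal one set $J$, which contains $q$ but not $p$.

**Step 1: a necklace with a larger sum.** Let $\sigma$ be the transposition of $p$ and $q$. For $a\in[n]$ put
$$I'_a=\begin{cases}J&\text{if }p<a\le q,\\ \sigma(I_a)&\text{otherwise.}\end{cases}$$
For $a\ne p,q$, the condition $I'_a-a\subseteq I'_{a+1}$ is inherited from $\mathcal I$. For $a=p$ and $a=q$, it holds because
$$\sigma(I_p)-p\subseteq(I_p-p)+q\subseteq J,\qquad J-q=\sigma(J-q)\subseteq\sigma(I_{q+1}).$$
So $\mathcal I'$ is a necklace, and $I'_1=I_1-p+q$ has a larger sum than $I_1$. By induction, $\mathcal I'=\mathcal G(A')$ for a nonnegative matrix $A'$ with integer columns $v'_1,\dots,v'_n$.

**Step 2: one column operation.** Each $j\in D$ lies in all of the sets $I'_a$ or in none.

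- If it lies in all, then $j\in G_{j+1}(A')$, so $v'_j$ is outside the span of the other columns.
- If it lies in none, then $j\notin G_j(A')$, so $v'_j=0$.

Thus every basis of $A'$ meets $D$ in the same set $K$, and $K=I_a\cap D$ for all $a$. Define $A$ by
$$v_p=v'_p+(-1)^{|K|}v'_q,\qquad v_j=v'_j\quad(j\ne p).$$
Then
$$\Delta_B(A)=\begin{cases}\Delta_B(A')+\Delta_{B-p+q}(A')&\text{if }p\in B,\ q\notin B,\\ \Delta_B(A')&\text{otherwise.}\end{cases}$$
Indeed, the sign rule gives the extra term the sign $(-1)^{|K|+|B\cap D|}$, and $B\cap D=K$ whenever that term is nonzero. So $A$ is nonnegative of rank $k$, and every basis of $A$ also meets $D$ in $K$.

**Step 3: $G_a(A)=I_a$ for all $a$.** If $p<a\le q$, then $q<_ap$. The column operation then preserves the span of every initial segment of $<_a$, so $G_a(A)=I'_a=I_a$.

For any other $a$, the elements $p,p+1,\dots,q$ occur consecutively in $<_a$. The operation preserves the span of every initial segment that contains both or neither of $p,q$. So $G_a(A)$ agrees with $I'_a$, and hence with $I_a$, outside $\{p,\dots,q\}$. The sets $G_a(A)$ and $I_a$ also both meet $D$ in $K$, and both have size $k$. They are therefore equal if $I_a$ contains both or neither of $p,q$.

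Suppose $I_a$ contains exactly one of $p,q$. That one is $p$:

- If $a\le p$, then $p\in I_a$, since $p\in I_1$ has not yet left.
- If $a>q$, then $q\notin I_a$, since otherwise $q$ would remain until $I_{n+1}=I_1$.

So $G_a(A')=\sigma(I_a)$ contains $q$ but not $p$. Let $U$ be the span of the columns preceding $p$ in $<_a$, which is the same for $A$ and $A'$. Then $v'_p\in U$ and $v'_q\notin U$, so $v_p\notin U$. Thus $p\in G_a(A)$, and again $G_a(A)=I_a$. ∎

## 5. Proof of the theorem

By Proposition 1 and (1), every nonnegative matrix $A$ satisfies
$$\mathcal M(A)=\bigcap_{a=1}^nSM^a_{G_a(A)}.\tag{2}$$
Since $\mathcal G(A)$ is a necklace, every positroid has the stated form.

Conversely, given a necklace $\mathcal I$, Proposition 2 provides a nonnegative $A$ with $\mathcal G(A)=\mathcal I$. By (2), $\bigcap_aSM^a_{I_a}$ is the positroid $\mathcal M(A)$. It contains $I_a=G_a(A)$, which is therefore its $\le_a$-least member. ∎

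**Example.** Take the necklace $(124,245,345,245,125)$ from [O]. The choices $(p,q)=(4,5),(2,3),(1,4)$ reduce it to the constant necklace with all terms $345$. Performing the three column operations in reverse order gives
$$A=\begin{pmatrix}0&1&1&0&0\\-1&0&0&1&0\\0&0&0&1&1\end{pmatrix}.$$
The minors on $124,125,134,135,245,345$ equal $1$, and the others vanish. For the non-basis $B=235$, the set $H$ in Proposition 1 splits into the intervals $\{2,3\}$ and $\{5\}$. The first has rank $1$ and contains two elements of $B$.

## 6. A by-product: positively oriented matroids

The same argument gives a short proof of da Silva's conjecture, first proved in [ARW]. This section is not needed for the theorem.

**Corollary** (Ardila–Rincón–Williams). *An oriented matroid on $[n]$ whose chirotope is nonnegative on increasing tuples is realizable over $\mathbb Q$.*

*Proof.* Let $\mathcal M$ be the underlying matroid, of rank $k$. For such a chirotope, the three-term Grassmann–Plücker axiom gives the following property.

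> Let $R$ be a $(k-2)$-set, and let $s,x,j,y\notin R$ be distinct and in cyclic order. If $R+s+x$ and $R+j+y$ are bases, then so is $R+s+j$.

Read "span" as matroid closure. The construction of the greedy necklace, statement (1), and the proof of Proposition 1 then apply to $\mathcal M$, except that the claim needs a different justification.

Suppose the claim fails for $j\in T_i$. Then the unique circuit in $S+j$ contains some $s\in S\setminus T_i$. With $R=S-s$, both $R+s$ and $R+j$ are bases of $H$. Choose $x,y\notin H$ with $s,x,j,y$ in cyclic order. Then $R+s+x$ and $R+j+y$ are bases of $\mathcal M$, so $R+s+j$ is too. But this set lies in $H$, which has rank $k-1$, a contradiction.

Hence $\mathcal M=\bigcap_aSM^a_{I_a}$ for its greedy necklace $\mathcal I$. By Proposition 2 and (2), $\mathcal M=\mathcal M(A)$ for a nonnegative matrix $A$ with integer entries. On increasing tuples, the chirotope of $A$ and the given chirotope both equal $1$ on bases and $0$ elsewhere, so they coincide. ∎
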